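# Hearing Delzant polygons with at most two pairs of parallel sides: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dryden, Guillemin and Sena-Dias stated that a generic Delzant polygon with at most two pairs of parallel sides is determined, up to translation and two choices, by the equivariant spectrum of its toric surface and the spectrum of the real locus. We give a short proof that does not use the real locus. It replaces genericity by the exclusion of one explicit family, which is nowhere dense in the Hausdorff topology. For that family we obtain four candidates rather than two. We show that the original argument fails on this family, and that no argument using only the heat expansions can succeed there.

## 1. Background and results

Let $T=\mathbb R^2/2\pi\mathbb Z^2$. A *toric surface* is a compact connected symplectic 4-manifold $M$ with an effective Hamiltonian $T$-action and a compatible $T$-invariant Kähler metric. Its moment image $P$ is a *Delzant polygon*: a convex polygon with rational edge directions in which the primitive vectors of any two adjacent edges form a basis of $\mathbb Z^2$.

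The *equivariant spectrum* lists the eigenvalues of the Laplacian on functions, together with the weights of $T$ on each eigenspace. It cannot detect translations of $P$. Nor can it distinguish $P$ from $-P$, since reversing both the symplectic form and the complex structure preserves the metric.

### Previous results

Abreu [1] asked whether the spectrum determines the moment polytope. The main theorem of Dryden, Guillemin and Sena-Dias reads as follows.

> **[4, Theorem 1.6].** For generic polygons with at most two pairs of parallel sides, the equivariant spectrum of $M$ and the spectrum of its real locus $M_{\mathbb R}$ determine $P$ up to translation and two choices.

Their argument uses Donnelly's heat expansion to find the area, the edge directions, and the total length in each direction. It counts the edges by identifying the topology of $M_{\mathbb R}$ and applying Gauss–Bonnet. It then orders the edges by an induction, and uses perturbations to decide their signs and which directions are repeated.

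The sequels [5, 6] concern generic toric orbifolds. The reconstruction by Minkowski's theorem in [5] assumes that there are no parallel facets, so among Delzant polygons it covers only triangles. I know of no other proof of the statement above.

### The theorem

A *cut* of a rectangle is a compact region removed at one corner along a polygonal arc, leaving a convex polygon. *Width* and *height* mean the lengths of the projections to the coordinate axes.

**Definition.** A Delzant polygon $P$ is *ambiguous* if, in some lattice coordinates, it is an axis-parallel $w\times h$ rectangle with nonempty cuts at exactly two corners, these corners are adjacent, and

- the widths of the two cuts sum to less than $w$;
- the heights of the two cuts sum to less than $h$.

These inequalities leave room to move one cut to the opposite corner by a half-turn of the rectangle. The result is a Delzant polygon $P^*$, well defined up to sign and translation.

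**Theorem 1.**

**(a)** Let $M$ and $M'$ be toric surfaces with the same equivariant spectrum and with polygons $P$ and $P'$. Suppose $P$ has at most two pairs of parallel sides. Then, up to translation, either $P'=\pm P$, or $P$ is ambiguous and $P'=\pm P^*$.

**(b)** In the Hausdorff topology, the ambiguous polygons are nowhere dense among Delzant polygons with at most two pairs of parallel sides. They are also nowhere dense among those with exactly two pairs.

The Hausdorff topology is the standard topology on the space of Delzant polygons [8, 9]. Thus the statement of [4] holds on an open dense set of polygons, for every toric metric, without the real spectrum. With at most one pair of parallel sides, it holds without exception.

### What is new

Two observations shorten the proof.

1. The isolated fixed points count the edges in each direction. This removes both the real locus and the search for repeated directions.
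2. Between two vertical sides, the boundary of a Delzant polygon cannot skip an integer slope. This determines the signs of the edges directly.

The proof occupies Sections 2–4 and uses no result of [4].

### A limitation

In [4], genericity is obtained by moving edges while keeping their normals fixed. Ambiguity persists under small moves of that kind, so [4] claims two choices for most ambiguous polygons too. **I do not prove that claim: for ambiguous polygons I obtain four candidates.**

The claim is not proved in [4] either. It rests on Proposition 4.4 of that paper, to which Section 5 gives a counterexample. Theorem 1 gives two choices for every polygon with at most two pairs of parallel sides that the data used in [4] determine up to two choices. The following result shows that the exception is intrinsic to heat invariants. Write
$$Z(t,\theta)=\operatorname{Tr}\bigl(\theta^*e^{-t\Delta}\bigr),\qquad t>0,\quad\theta\in T.$$

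**Theorem 2.** For every ambiguous $P$, there are toric surfaces with polygons $P$ and $P^*$ whose traces $Z(t,\theta)$ have the same full asymptotic expansion as $t\downarrow0$, for every $\theta$. The heat traces of their real loci also have the same full expansion.

## 2. Hearing the edges

We use two standard facts.

**Toric geometry** [2]. Write the edge vectors of $P$ in cyclic order as $\ell_ie_i$, with $\ell_i>0$ and $e_i\in\mathbb Z^2$ primitive.

- The action is free over the interior of $P$.
- Over the $i$th edge lies a holomorphic sphere of area $2\pi\ell_i$. Its points, other than the two poles, have stabilizer $\{\theta:e_i\cdot\theta\in2\pi\mathbb Z\}$.
- Over the vertex between edges $i$ and $i+1$ lies one fixed point. Its weights are $e_i$ and $e_{i+1}$, up to sign.

**Donnelly's formula** [3]. For an isometry $\gamma$ of a closed Riemannian manifold,
$$\operatorname{Tr}(\gamma^*e^{-t\Delta})=\sum_F(4\pi t)^{-\dim F/2}\left(\int_F\frac{d\mathrm{vol}}{|\det(I-A)|}+O(t)\right).$$
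Here $F$ runs over the components of the fixed set, and $A$ is the action of $d\gamma$ on the normal space. For a plane rotation through the angle $s$, the determinant is
$$q(s)=2-2\cos s.$$

For primitive $e\in\mathbb Z^2$, let $N(e)$ be the number of edges parallel to $e$. Let $L(e)$ be the sum of their lattice lengths $\ell_i$.

**Lemma 3.** The equivariant spectrum determines $L$ and $N$.

The idea of obtaining $L$ from Donnelly's formula is due to [4].

*Proof.* The equivariant spectrum determines $Z$. Complete $e$ to a lattice basis $e,f$, and define $\theta_s$ by $e\cdot\theta_s=s$ and $f\cdot\theta_s=1$. Write $e_i=m_ie+n_if$, so that
$$e_i\cdot\theta_s=m_is+n_i.$$
An edge is parallel to $e$ exactly when $n_i=0$. In that case $m_i=\pm1$, and the Delzant condition gives $|n_{i-1}|=|n_{i+1}|=1$.

No nonzero integer lies in $2\pi\mathbb Z$. Hence the fixed set of $\theta_0$ consists of isolated points and the spheres over the edges parallel to $e$. The normal rotation angle along each such sphere is constant, and at a pole it is $\pm1$. Therefore
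$$\lim_{t\downarrow0}4\pi t\,Z(t,\theta_0)=\frac{2\pi L(e)}{q(1)}.$$

For small $s\ne0$, the element $\theta_s$ fixes only the points over the vertices. Therefore
$$q(s)\lim_{t\downarrow0}Z(t,\theta_s)=\sum_i\frac{q(s)}{q(m_is+n_i)\,q(m_{i+1}s+n_{i+1})}.$$
As $s\to0$, a summand tends to $1/q(1)$ if its vertex lies on an edge parallel to $e$, and to $0$ otherwise. The sum thus tends to $2N(e)/q(1)$. ∎

## 3. Reconstruction

Suppose a Delzant polygon has two vertical sides. The rest of its boundary consists of a lower and an upper arc, and the slopes are strictly monotone along each. Let $I$ and $J$ be the smallest closed intervals containing the slopes of the lower and upper arc, respectively.

**Lemma 4.** If the vertical sides are the only parallel pair, then $I\cap J$ is empty. If there is exactly one other pair, then $I\cap J$ is a single integer.

*Proof.* An edge adjacent to a vertical side has primitive vector $\pm(1,k)$. So $I$ and $J$ have integer endpoints.

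Neither arc skips an integer slope, by the classical computation for Farey neighbours. Suppose adjacent edges had primitive vectors $(m,n)$ and $(m',n')$, with $m,m'>0$ and $n/m<k<n'/m'$ for some integer $k$. Then
$$1=mn'-m'n=m(n'-km')+m'(km-n)\ge2,$$
which is impossible.

Thus $I\cap J$ is empty or has integer endpoints, and every integer in it is the slope of a parallel pair. Conversely, the slope of every nonvertical parallel pair lies in $I\cap J$. Both assertions follow. ∎

**Proof of Theorem 1(a).** By Lemma 3, $P$ and $P'$ have parallel pairs in the same directions, with the same total lengths. Their unpaired edge vectors agree up to sign. A convex polygon is determined up to translation by its counterclockwise edge vectors, since these occur in order of argument.

*No parallel pair.* Every Delzant polygon with at least four sides arises from a trapezoid by chopping corners, and so has a parallel pair [7, §2.5]. Hence $P$ and $P'$ are triangles. Up to scale, the only linear relation among the edge vectors of $P$ is that their sum is zero. So the signs in $P'$ are all unchanged or all reversed, and $P'$ is a translate of $\pm P$.

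*One parallel pair.* Choose lattice coordinates in which the pair is vertical. A half-turn exchanges the two arcs and preserves slopes. By Lemma 4, after changing the signs of $P$ and $P'$ if necessary, every lower slope is smaller than every upper slope in each polygon.

List the nonvertical edges by increasing slope. The two arcs have the same width, so the lower arc consists of the unique initial segment of this list that has half the total width. This determines all nonvertical counterclockwise edge vectors. The sum of the two vertical lengths is known, and their difference is determined because the boundary closes. So the polygons agree up to translation.

*Two parallel pairs.* Make one pair vertical. By Lemma 4, an integral shear makes the other horizontal, and then $I\cap J=\{0\}$ for both polygons.

The circumscribed axis-parallel rectangle $R$ has width $w$ equal to half the sum of the widths of all edges. Its height $h$ is found in the same way. So we may translate $P$ and $P'$ to have the same rectangle $R$, centred at the origin. Each side of $R$ contains an edge of each polygon.

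Edges of positive slope can occur only at the upper left or lower right corner of $R$. They cannot occur at both, because $I\cap J=\{0\}$. Arranged by slope, they therefore bound a single cut, determined up to the half-turn of $R$. The same holds for the edges of negative slope at the other two corners.

Thus $P$ is $R$ with two possibly empty cuts $K_1,K_2$ removed, and $P'$ is $R$ with $\pm K_1,\pm K_2$ removed. If a cut is empty or the two signs agree, then $P'=\pm P$.

Otherwise, the cuts lie at the ends of a horizontal side of $R$ in one polygon, and at the ends of a vertical side in the other. Those sides still contain edges of positive length. Hence the widths of the cuts sum to less than $w$, and their heights sum to less than $h$. So $P$ is ambiguous and $P'=\pm P^*$. ∎

## 4. Genericity

**Proof of Theorem 1(b).** Let $\mathcal C$ be the set of Delzant polygons $Q$ whose boundary contains two segments with vectors $A,B$ such that
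$$2|\det(A,B)|\ge\operatorname{area}(Q).$$
This condition is independent of the lattice coordinates. It is also closed: under Hausdorff convergence the areas converge, and a subsequence of the segments converges to segments in the limiting boundary.

Let $P$ be ambiguous. Place it in $[0,w]\times[0,h]$ with its cuts at the top. Its base has length $w$, and one of its vertical sides is longer than $h/2$. Hence $P\in\mathcal C$. It now suffices to approximate $P$ by Delzant polygons outside $\mathcal C$ that have exactly two parallel pairs.

Approximate $P$ by a region $0\le y\le\psi(x)$, where $\psi$ is smooth on $[0,w]$, $\psi''<0$, and $\psi(0)=\psi(w)=0$. Choose finitely many closely spaced points of $(0,w)$ at which $\psi'$ is rational, including the point where $\psi'=0$. Cut the half-strip $[0,w]\times[0,\infty)$ along the tangents at these points. This gives a polygon near $P$, with rational edge directions, in which every edge except the base is arbitrarily short.

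Every rational plane cone can be subdivided into cones spanned by lattice bases [7, §2.6]. Apply this to the normal cones of the vertices, inserting each new normal by an arbitrarily small cut. The two bottom vertices need no cuts.

The result is a Delzant polygon near $P$ whose parallel pairs are exactly the horizontal and vertical ones. All its edges except one are arbitrarily short, while its area is close to that of $P$. So it lies outside $\mathcal C$. ∎

This completes the proof of Theorem 1.

## 5. The ambiguous polygons

### A counterexample to Proposition 4.4 of [4]

That proposition concerns a generic Delzant polygon with at most two parallel pairs. It asserts that the number of edges, the function $L$ and the area determine the polygon up to translation and two choices.

For every ambiguous $P$, these data agree for $P$ and $P^*$. Yet $P^*$ is not a translate of $\pm P$. Indeed, if the cuts of $P$ are at the top, then $P$ has a horizontal edge of length $w$ and $P^*$ has none. Neither polygon is centrally symmetric, so there are four distinct candidates.

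For example, chop corners of sizes $1$ and $2$ from a $12\times10$ rectangle. The counterclockwise edge vectors are
$$\begin{aligned}
P:&\quad(12,0),\ (0,8),\ (-2,2),\ (-9,0),\ (-1,-1),\ (0,-9);\\
P^*:&\quad(10,0),\ (0,10),\ (-11,0),\ (-1,-1),\ (0,-7),\ (2,-2).
\end{aligned}$$
Both are Delzant hexagons of area $235/2$. Both have total horizontal length $21$ and total vertical length $17$, and their diagonal edges agree up to sign.

In [4], "generic" means that the choice of repeated normals is unique and that there is no *subpolygon*, a certain kind of proper subset of the edge vectors with sum zero. The hexagon $P$ meets both conditions.

- The diagonal edges contribute at most $3$ in absolute value to either coordinate. So any hexagon with these data must repeat the horizontal and vertical directions, and no others.
- For the same reason, a zero-sum subset contains both or neither of the edges in each parallel pair. But no nonempty proper subset of $(3,0),(0,-1),(-2,2),(-1,-1)$ sums to zero.

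All of this persists under small changes of $12,10,1,2$. These four numbers parametrize the polygons with the normals of $P$, up to translation.

The argument in [4] treats a different choice of edge signs as a relation that a perturbation will destroy. With two parallel pairs, however, one can shift length within each pair. These two free parameters can absorb the change of signs, as they do here.

### Proof of Theorem 2

The coefficients in Donnelly's full expansion are integrals, over the fixed set, of local invariants of the metric and the isometry [3]. It therefore suffices to build the two surfaces from the same pieces.

For a Delzant polygon $Q$ defined by inequalities $l_i\ge0$ with primitive normals, Guillemin's potential is
$$u_Q=\tfrac12\sum_i l_i\log l_i.$$
We use Abreu's criterion [1, Theorem 2.8]. Suppose that $u-u_Q$ is smooth on $Q$, that $\operatorname{Hess}u$ is positive definite in the interior, and that $\det(\operatorname{Hess}u)\prod_i l_i$ is smooth and positive on $Q$. Then, in action-angle coordinates,
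$$g=\sum u_{jk}\,dx_j\,dx_k+\sum u^{jk}\,d\theta_j\,d\theta_k$$
extends to a toric Kähler metric. Here $(u^{jk})$ is the inverse of the Hessian $(u_{jk})$. The conditions hold for $u_Q$. They persist when a smooth convex function is added, since the last product stays smooth and does not decrease.

Let $P$ be ambiguous, with rectangle $R$ centred at the origin and cuts $K_1,K_2$. The two inequalities in the definition imply that $K_1\cup(-K_1)$ and $K_2\cup(-K_2)$ are disjoint. Choose disjoint closed neighbourhoods $U_1,U_2$ of these sets in $R$, with $U_j=-U_j$. Choose smooth functions $\chi_j$ supported in $U_j$ and equal to $1$ near $K_j$.

Let $v_j=\frac12\sum l_i\log l_i$, summed over the edges of $P$ created by the cut $K_j$. These $l_i$ are positive on $R\setminus K_j$, so $(1-\chi_j)v_j$ extends by zero to a smooth function on $R$. Define
$$\begin{aligned}
u(x)&=u_R(x)+C|x|^2+(\chi_1v_1)(x)+(\chi_2v_2)(x)&&\text{on }P,\\
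u^*(x)&=u_R(x)+C|x|^2+(\chi_1v_1)(x)+(\chi_2v_2)(-x)&&\text{on }P^*.
\end{aligned}$$
For large $C$, both $u-u_P$ and $u^*-u_{P^*}$ are smooth and convex. So both potentials define toric metrics.

Outside $U_2$, the polygons and potentials coincide. Outside $U_1$, they correspond under $x\mapsto-x$, because $u_R$ is even. Hence the identity and the map $(x,\theta)\mapsto(-x,\theta)$ give $T$-equivariant isometries over these two open sets, respectively. The second map extends smoothly over the boundary, where it conjugates the standard normal coordinates $\sqrt{2l_i}\,e^{\sqrt{-1}\,\phi_i}$. Both maps preserve the real locus, which is the closure of the set where $\theta\in\{0,\pi\}^2$.

Split each heat coefficient into its integral over the preimage of $U_2$ and its integral over the complement. The second isometry identifies the former integrals on the two surfaces, and the first identifies the latter. This applies to $Z(t,\theta)$ for every $\theta$, and to the heat trace of the real locus. ∎

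Theorem 2 does not assert that the two surfaces are isospectral. Whether the exact spectra always distinguish $P$ from $P^*$ is, to my knowledge, open.
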